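\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\lcu}{\mathrm{lcu}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finitely presented systems and their groupoids]{Finitely presented systems and their groupoids: A short proof of a theorem of Deeley and Stocker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Stocker identified the stable synchronizing groupoid of a mixing finitely presented system with the stable groupoid of its minimal $u$-resolving extension. We give a short, self-contained proof. It rests on one observation: a $u$-resolving map is a uniform embedding of each unstable set, provided distance is measured along the whole backward orbit. The same observation yields a short proof of the separation property of the minimal extension, due to Fisher, on which the theorem depends.
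\end{abstract}

\maketitle

\section*{Introduction}

Finitely presented systems, due to Fried \cite{Fried}, are related to Smale spaces as sofic shifts are related to shifts of finite type. Fisher \cite{Fisher} showed that an irreducible finitely presented system $(Y,f)$ has a minimal $u$-resolving extension $\pi:(X,\varphi)\to(Y,f)$ by a Smale space. Both systems have stable groupoids. For $X$ the construction is that of Putnam and Spielberg \cite{PS}, and for $Y$ it is Thomsen's \cite{Thomsen}, as modified by Deeley and Stocker \cite{DS1}. The main theorem of \cite{DS3} says that, for mixing systems, $\pi\times\pi$ is an isomorphism between these groupoids. The sofic case appeared earlier in \cite[Theorem 4.6]{DS2}. Our purpose is to give a simpler proof of the general statement, which is Theorem \ref{thm:main} below.

The difficulty is surjectivity: if $\pi(x_1)$ and $\pi(x_2)$ are stably locally conjugate, why are $x_1$ and $x_2$ stably equivalent? The only earlier proof we know of is the one in \cite{DS3}, and we keep its opening move. One takes a limit point $(a_1,a_2)$ of the forward orbit of $(x_1,x_2)$, and uses the local conjugacy to compare the unstable sets of $a_1$ and $a_2$. The obstacle, pointed out in \cite[Remark 5.7]{DS3}, is that the inverse of $\pi$ on an unstable set is not known to be uniformly continuous. It is overcome there by taking a second limit, backward in time, and following points through neighborhoods of a finite fiber. This requires Lipschitz estimates for the bracket on $X$ and a formula for local conjugacies in terms of the bracket on $Y$.

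We remove the obstacle by changing the metric. For the metric $d^u$, which records the largest distance between two backward orbits, the inverse \emph{is} uniformly continuous (Lemma \ref{lem:uniform}). The comparison of unstable sets then comes down to a triangle inequality (Lemma \ref{lem:limit}). The second limit, the finiteness of fibers, the Lipschitz estimates and the bracket on $Y$ all disappear. Lemma \ref{lem:uniform} is an analogue of the finite delay of a right-closing code \cite[Section 8.1]{LM}; related results for maps between Smale spaces are in \cite[Section 2.5]{Putnam}.

The proof in \cite{DS3} also imports two substantial results. One is that $\pi\times\pi$ is a continuous open inclusion \cite[Lemma 6.8]{DS1}. The other is a separation property of the minimal extension, quoted there from \cite[Lemma 4.15]{Fisher}. We prove both. The second is Lemma \ref{lem:separation}, and a reader content to quote Fisher can skip its proof. The idea behind it, merging points with the same unstable sets, is that of the Fischer cover \cite[Section 3.3]{LM} and of Fisher's construction. Here it is carried out directly on $X$, with no symbolic coding.

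Section \ref{sec:prelim} recalls the dynamical background, and Section \ref{sec:groupoids} recalls the groupoids. Section \ref{sec:main} contains the proof and its consequence for $C^\ast$-algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansive dynamical systems}

A dynamical system $(X,\varphi)$ is a homeomorphism $\varphi$ of a compact metric space $(X,d)$. For any such system we define two further metrics,
\[
d^s(x,x')=\sup_{n\ge 0}d(\varphi^n x,\varphi^n x'),\qquad
d^u(x,x')=\sup_{n\le 0}d(\varphi^n x,\varphi^n x').
\]
The maps $\varphi^{\pm1}$ are continuous for both, and the conditions $d^s\le r$ and $d^u\le r$ define closed subsets of $X\times X$. We write $x\sim_s x'$ if $d(\varphi^nx,\varphi^nx')\to0$ as $n\to+\infty$, and $x\sim_u x'$ if this holds as $n\to-\infty$. The equivalence classes are $X^s(x)$ and $X^u(x)$.

\begin{definition}
The system is \emph{expansive}, with \emph{expansiveness constant} $c>0$, if $d^s(x,x')\le c$ and $d^u(x,x')\le c$ together imply $x=x'$. It is \emph{finitely presented} if it is expansive and is a factor of a shift of finite type.
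\end{definition}

The following fact is standard.

\begin{lemma}\label{lem:contract}
Let $c$ be an expansiveness constant. Then $d^u(\varphi^{-n}x,\varphi^{-n}x')\to0$ as $n\to\infty$, uniformly over all pairs with $d^u(x,x')\le c$. In particular, such pairs satisfy $x\sim_u x'$.
\end{lemma}

\begin{proof}
Otherwise there are such pairs $(x_k,x_k')$, and $n_k\to\infty$, for which $d(\varphi^{-n_k}x_k,\varphi^{-n_k}x_k')$ is bounded away from zero. A limit point of $(\varphi^{-n_k}x_k,\varphi^{-n_k}x_k')$ is a pair of distinct points whose orbits stay within $c$ of each other.
\end{proof}

\subsection{Local product structure}

\begin{definition}\label{def:smale}
A \emph{Smale space} is an expansive system with \emph{canonical coordinates}: for each $\eps>0$ there is $\delta>0$ such that, whenever $d(x,x')\le\delta$, some point $z$ satisfies $d^s(z,x)\le\eps$ and $d^u(z,x')\le\eps$.
\end{definition}

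This is the definition in \cite{Fisher}. It does not depend on the choice of compatible metric, and it is equivalent to Ruelle's axioms after passing to an adapted metric; see \cite[Lemma 2]{Fried} and \cite{Ombach}. For $\eps\le c/2$ the point $z$ is unique, and it is denoted $[x,x']$. The bracket is defined and continuous near the diagonal, and $[x,x']=x$ when $d^u(x,x')$ is small.

In a mixing Smale space, $X^u(q)$ is dense for every periodic point $q$. Indeed, given $x$, mixing provides a point $x'$ near $q$, and a multiple $n\ge0$ of the period of $q$, with $\varphi^nx'$ near $x$. Then $\varphi^n[x',q]$ lies in $X^u(q)$ and is near $x$.

\subsection{Maps}

A \emph{factor map} $\pi:(X,\varphi)\to(Y,f)$ is a continuous surjection with $\pi\varphi=f\pi$. It is \emph{$u$-resolving} if it is injective on each $X^u(x)$.

\begin{definition}\label{def:minimal}
A $u$-resolving factor map $\pi:X\to Y$ from an irreducible Smale space is the \emph{minimal $u$-resolving extension} if every $u$-resolving factor map $\sigma:Z\to Y$ from an irreducible Smale space can be written $\sigma=\pi\theta$ for some factor map $\theta:Z\to X$.
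\end{definition}

Every irreducible finitely presented system has such an extension \cite[Theorem 1.2]{Fisher}. We use only the definition, and not the construction. The corresponding notions with $s$ in place of $u$ are obtained by inverting the dynamics.

\section{Groupoids}\label{sec:groupoids}

Let $(Y,f)$ be expansive, let $P$ be a finite set of periodic points, and put $Y^u(P)=\bigcup_{p\in P}Y^u(p)$. Each $Y^u(p)$ is given the inductive limit topology of the increasing sets
\[
W_N=\{y\in Y\mid d(f^{-n}y,f^{-n}p)<c/2\text{ for all }n\ge N\},\qquad N\ge0,
\]
and $Y^u(P)$ is the disjoint union. \emph{This is the topology of the metric $d^u$.} Indeed, each $W_N$ is $d^u$-open, because the distances in its definition tend to zero. Moreover $d$ and $d^u$ induce the same topology on $W_N$, by Lemma \ref{lem:contract}.

\begin{definition}[\cite{Thomsen,DS1}]
A \emph{stable local conjugacy} is a homeomorphism $\gamma:U\to V$ between open subsets of $Y^u(P)$ such that
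\[
\lim_{n\to\infty}\ \sup_{y\in U}d(f^ny,f^n\gamma y)=0 .
\]
We write $y_1\sim_{\lcs}y_2$ if $\gamma y_1=y_2$ for some such $\gamma$. The groupoid $G^{\lcs}(Y,f,P)$ is this equivalence relation on $Y^u(P)$, with the topology generated by the graphs of stable local conjugacies.
\end{definition}

For a Smale space $(X,\varphi)$ and a finite set $Q$ of periodic points, $G^s(X,\varphi,Q)$ is the relation $\sim_s$ on $X^u(Q)$, topologized as follows \cite{PS}. If $x_1\sim_s x_2$ and $n$ is large, then the \emph{holonomy}
\[
h(z)=\varphi^{-n}[\varphi^nz,\varphi^nx_2]
\]
is a stable local conjugacy from a neighborhood of $x_1$ in $X^u(Q)$ onto a neighborhood of $x_2$, with $h(x_1)=x_2$. The graphs of holonomies, restricted to open sets, form a base for the topology.

The groupoids $G^{\lcu}(Y,f,P)$ and $G^u(X,\varphi,Q)$ are, by definition, $G^{\lcs}(Y,f^{-1},P)$ and $G^s(X,\varphi^{-1},Q)$.

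\section{Main results}\label{sec:main}

\subsection{Groupoid results}

In the four lemmas below, $\pi:(X,\varphi)\to(Y,f)$ is a $u$-resolving factor map from a mixing Smale space onto an expansive system. The set $P\subseteq Y$ is a non-empty finite set of periodic points, each having exactly one preimage, and $Q=\pi^{-1}(P)$.

We replace the metric on $X$ by the compatible metric $\max\{d(x,x'),d(\pi x,\pi x')\}$. Then \emph{$\pi$ does not increase $d$, $d^s$ or $d^u$}. We fix an expansiveness constant $c$ that works for both systems.

\begin{lemma}\label{lem:uniform}
For each $\eps>0$ there is $\delta>0$ such that
\[
x\sim_u x'\ \text{ and }\ d^u(\pi x,\pi x')\le\delta\quad\Longrightarrow\quad d^u(x,x')\le\eps .
\]
\end{lemma}

\begin{proof}
We may assume $\eps\le c$. The set
\[
K=\{(x,x')\mid d^u(\varphi^{-1}x,\varphi^{-1}x')\le\eps\le d(x,x')\}
\]
is compact, and it consists of pairs of distinct, unstably equivalent points. Since $\pi$ is $u$-resolving, there is $\delta>0$ with $d(\pi x,\pi x')>\delta$ on $K$.

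Suppose $x\sim_u x'$ and $d^u(x,x')>\eps$. There is a least $n\le0$ with $d(\varphi^nx,\varphi^nx')>\eps$. Then $(\varphi^nx,\varphi^nx')\in K$, so $d^u(\pi x,\pi x')>\delta$.
\end{proof}

\begin{lemma}\label{lem:units}
Each point of $Y^u(P)$ has exactly one preimage in $X$, and $\pi$ restricts to a homeomorphism $X^u(Q)\to Y^u(P)$.
\end{lemma}

\begin{proof}
Let $q\in Q$ and $p=\pi q$. Each $\varphi^jq$ is the only preimage of $f^jp$, so $q$ is periodic. Suppose $\pi x\sim_u p$, and let $(a,b)$ be a limit point of $(\varphi^{-n}x,\varphi^{-n}q)$ as $n\to\infty$. Then $\pi a=\pi b$ and $b$ is in the orbit of $q$, so $a=b$. By compactness, $x\sim_u q$. Thus $\pi^{-1}(Y^u(p))=X^u(q)$. On this set $\pi$ is injective and $d^u$-continuous, and its inverse is $d^u$-continuous by Lemma \ref{lem:uniform}.
\end{proof}

The next two lemmas concern the $(\varphi\times\varphi)$-invariant equivalence relation
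\[
R=\{(a,b)\in X\times X\mid \pi a=\pi b\ \text{ and }\ \pi(X^u(a))=\pi(X^u(b))\}.
\]

\begin{lemma}\label{lem:limit}
Let $x_1,x_2\in X^u(Q)$ with $\pi x_1\sim_{\lcs}\pi x_2$. If $n_k\to\infty$ and $\varphi^{n_k}x_i\to a_i$ for $i=1,2$, then $(a_1,a_2)\in R$.
\end{lemma}

\begin{proof}
Let $\gamma:U\to V$ be a stable local conjugacy with $\gamma\pi x_1=\pi x_2$. Clearly $\pi a_1=\pi a_2$. By symmetry it suffices, given $a\in X^u(a_1)$, to find $b\in X^u(a_2)$ with $\pi b=\pi a$. Take $\delta\le c$ from Lemma \ref{lem:uniform} for $\eps=c$, and choose $N$ so that
\begin{equation}\label{eq:gamma}
d(f^ny,f^n\gamma y)\le\delta/3\qquad\text{for all }y\in U\text{ and }n\ge N.
\end{equation}

We may apply $\varphi^{-m}$ to $a,a_1,a_2$ and subtract $m$ from each $n_k$. We can therefore assume that $d^u(a,a_1)$ is so small that $z_k=\varphi^{-n_k}[a,\varphi^{n_k}x_1]$ is defined for large $k$, with
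\begin{equation}\label{eq:z}
d^u(\varphi^{n_k}z_k,\varphi^{n_k}x_1)\le\delta/3
\qquad\text{and}\qquad
\varphi^{n_k}z_k\to[a,a_1]=a .
\end{equation}
By Lemma \ref{lem:contract}, $z_k\to x_1$ in $X^u(Q)$. By Lemma \ref{lem:units}, $w_k=\pi^{-1}\gamma\pi z_k$ is defined for large $k$, and $w_k\to x_2$ in $X^u(Q)$. For large $k$ we then have $w_k\sim_u x_2$ and
\[
d(f^n\pi w_k,f^n\pi x_2)\le\delta\qquad\text{for all }n\le n_k .
\]
For $n\le N$ this holds because $d^u(f^N\pi w_k,f^N\pi x_2)\to0$. For $N\le n\le n_k$ it follows from \eqref{eq:gamma} and \eqref{eq:z}, by the triangle inequality through $f^n\pi z_k$ and $f^n\pi x_1$.

Lemma \ref{lem:uniform} now gives $d^u(\varphi^{n_k}w_k,\varphi^{n_k}x_2)\le c$. Pass to a subsequence along which $\varphi^{n_k}w_k$ converges in $X$, say to $b$. Then $d^u(b,a_2)\le c$, so $b\in X^u(a_2)$. Finally, since $\gamma$ is a stable local conjugacy,
\[
\pi b=\lim_k f^{n_k}\gamma\pi z_k=\lim_k f^{n_k}\pi z_k=\pi a .\qedhere
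\]
\end{proof}

\begin{lemma}[Fisher]\label{lem:separation}
If $\pi$ is the minimal $u$-resolving extension, then $R$ is the diagonal.
\end{lemma}

\begin{proof}
We show that $X/R$ is itself a $u$-resolving Smale space extension of $Y$. Let $D(a,b)$ be the distance from $(a,b)$ to $R$ in the maximum metric on $X\times X$. Note that $d(\pi a,\pi b)\le 2D(a,b)$.

\smallskip
\emph{Step 1. For each $\eps>0$ there is $\delta>0$ such that, if $D(a,b)<\delta$, then some $b'\in X$ satisfies $d^u(b',b)\le\eps$ and $D(\varphi^na,\varphi^nb')\le\eps$ for all $n\ge0$.}

Choose $(a_0,b_0)\in R$ within $\delta$ of $(a,b)$, and put $a_1=[a,a_0]\in X^u(a_0)$. By the definition of $R$ there is $b_1\in X^u(b_0)$ with $\pi b_1=\pi a_1$, and then $(a_1,b_1)\in R$. The numbers $d^s(a_1,a)$ and $d^u(a_1,a_0)$ tend to zero with $\delta$, uniformly in $a$ and $b$. So does $d^u(b_1,b_0)$, by Lemma \ref{lem:uniform}, since $d^u(\pi b_1,\pi b_0)\le d^u(a_1,a_0)$. Hence, for small $\delta$, the point $b'=[b_1,b]$ is defined, and $d^s(a_1,a)$, $d^s(b',b_1)$ and $d^u(b',b)$ are all at most $\eps$. As $(\varphi^na_1,\varphi^nb_1)\in R$ for all $n$, this $b'$ is as required.

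\smallskip
Let $\eta\le c$ be a value of $\delta$ that works for $\eps=c/2$.

\smallskip
\emph{Step 2. If $\pi a=\pi b$ and $D(\varphi^{-n}a,\varphi^{-n}b)<\eta/2$ for all large $n$, then $(a,b)\in R$.}

Let $a'\in X^u(a)$. By symmetry it suffices to show that $\pi a'\in\pi(X^u(b))$. After applying a large negative power of $\varphi$, we may assume that $D(a,b)$ and $d^u(a',a)$ are less than $\eta/2$. Then Step 1 applies to $(a',b)$ with $\eps=c/2$. It gives $b'\in X^u(b)$ with
\[
d^s(\pi a',\pi b')\le c\qquad\text{and}\qquad d^u(\pi a',\pi b')\le d^u(a',a)+d^u(b,b')\le c .
\]
Hence $\pi a'=\pi b'$.

\smallskip
\emph{Step 3. The quotient.}
If $(a,b)$ is in the closure of $R$, then $\pi a=\pi b$ and $D$ vanishes along the orbit of $(a,b)$. So $R$ is closed, by Step 2. Therefore $Z=X/R$ is a compact metrizable space with an induced mixing homeomorphism, and $\pi=\sigma\rho$ for factor maps $\rho:X\to Z$ and $\sigma:Z\to Y$. Fix a metric on $Z$. The continuous functions $D(a,b)$ and $d(\rho a,\rho b)$ have the same zero set in the compact space $X\times X$, so each is small when the other is. This has three consequences.
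\begin{enumerate}
\item $Z$ has canonical coordinates: for the pair $(\rho a,\rho b)$, take the point $\rho b'$ from Step 1.
\item $Z$ is expansive. If the orbits of $\rho a$ and $\rho b$ stay close enough, then $D<\eta/2$ along the orbit of $(a,b)$. Expansiveness of $Y$ gives $\pi a=\pi b$, and Step 2 gives $\rho a=\rho b$.
\item $\sigma$ is $u$-resolving. If $\rho a\sim_u\rho b$ and $\pi a=\pi b$, then $D(\varphi^{-n}a,\varphi^{-n}b)\to0$, and Step 2 gives $\rho a=\rho b$.
\end{enumerate}
By minimality there is a factor map $\theta:Z\to X$ with $\pi\theta=\sigma$, so $\pi\theta\rho=\pi$. By Lemma \ref{lem:units}, $\theta\rho$ fixes every point of the dense set $X^u(Q)$. Hence $\theta\rho$ is the identity, and $\rho$ is injective.
\end{proof}

\begin{theorem}[{Deeley--Stocker \cite[Theorem 5.6]{DS3}}]\label{thm:main}
Let $(Y,f)$ be a mixing finitely presented system, and let $\pi:(X,\varphi)\to(Y,f)$ be its minimal $u$-resolving extension, with $(X,\varphi)$ a mixing Smale space. Let $P\subseteq Y$ be a finite set of synchronizing periodic points, each with exactly one preimage, and put $Q=\pi^{-1}(P)$. Then
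\[
\pi\times\pi:G^s(X,\varphi,Q)\to G^{\lcs}(Y,f,P)
\]
is an isomorphism of topological groupoids. If $f(P)=P$, it intertwines $\varphi\times\varphi$ and $f\times f$. If $\pi$ is instead the minimal $s$-resolving extension, the same conclusions hold for $\pi\times\pi:G^u(X,\varphi,Q)\to G^{\lcu}(Y,f,P)$.
\end{theorem}

\begin{remark}
A point is \emph{synchronizing} if the condition in Definition \ref{def:smale} holds for pairs near it. We keep this hypothesis to match \cite{DS3}, but the proof does not use it. Minimality enters only through Lemma \ref{lem:separation}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $P$ is non-empty. By Lemma \ref{lem:units}, $\pi$ is a homeomorphism between the unit spaces. It does not increase $d$, so $\pi h\pi^{-1}$ is a stable local conjugacy for every holonomy $h$. Thus $\pi\times\pi$ is a well-defined, injective, open homomorphism.

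For surjectivity, let $x_1,x_2\in X^u(Q)$ with $\pi x_1\sim_{\lcs}\pi x_2$. By Lemmas \ref{lem:limit} and \ref{lem:separation}, every limit point of $(\varphi^nx_1,\varphi^nx_2)$ as $n\to\infty$ lies on the diagonal. By compactness, $x_1\sim_s x_2$.

For continuity, let $x_1\sim_s x_2$, and let $\gamma$ be a stable local conjugacy with $\gamma\pi x_1=\pi x_2$. Take a holonomy $h$ with $h(x_1)=x_2$, and put $\gamma'=\pi h\pi^{-1}$. For some $N$ we have $d^s(f^N\gamma y,f^N\gamma'y)\le c$ for all $y$ in the common domain. For $y$ near $\pi x_1$ we also have $d^u(f^N\gamma y,f^N\gamma'y)\le c$, by continuity, and so $\gamma y=\gamma'y$. Hence $\pi\times\pi$ carries a neighborhood of $(x_1,x_2)$ into the graph of $\gamma$.

If $f(P)=P$, then $\varphi(Q)=Q$, and equivariance follows from $\pi\varphi=f\pi$. The last statement follows by applying the result to $\varphi^{-1}$ and $f^{-1}$.
\end{proof}

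\subsection{$C^\ast$-algebraic results}

Isomorphic \'etale groupoids have isomorphic $C^\ast$-algebras, so we recover the following consequence from \cite{DS3}.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, we have
\[
C^\ast_r(G^s(X,\varphi,Q))\cong C^\ast_r(G^{\lcs}(Y,f,P)).
\]
If $f(P)=P$, then the Ruelle algebras, which are the crossed products of these algebras by $\Z$, are also isomorphic. The same holds for the unstable algebras when $\pi$ is the minimal $s$-resolving extension.
\end{corollary}

\end{document}
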